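\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mlim}{\mu\text{-}\lim}

\title[$L$-orthogonality and rapid ultrafilters]{A short proof that $L$-orthogonal sequences need not yield $L$-orthogonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz showed that ZFC does not decide whether a Banach space with an $L$-orthogonal sequence must have an $L$-orthogonal element. We give a short proof of both halves of their theorem. The counterexample is an explicit renorming of $\ell_1\oplus c_0(\mathfrak c)$ in which any $L$-orthogonal element produces a rapid ultrafilter. Apart from textbook facts, we use only Miller's 1980 theorem that rapid ultrafilters may fail to exist.
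\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. An element $u\in X^{**}$ is \emph{$L$-orthogonal} if
\[
\|x+u\|=1+\|x\|\qquad(x\in X),
\]
and a sequence $(x_n)_{n\in\omega}$ in the unit ball $B_X$ is \emph{$L$-orthogonal} if
\[
\lim_{n\to\infty}\|x+x_n\|=1+\|x\|\qquad(x\in X).
\]
Up to renorming, the two notions detect the same thing. A space contains $\ell_1$ exactly when it has an equivalent norm with an $L$-orthogonal element (Godefroy \cite{God}), and exactly when it has one with an $L$-orthogonal sequence (Kadets, Shepelska and Werner \cite{KSW}).

Avil\'es, Mart\'inez-Cervantes and Rueda Zoca \cite[Question~1.1]{AMR} asked whether, for a fixed norm, an $L$-orthogonal sequence guarantees an $L$-orthogonal element. They proved that it does if there is a selective ultrafilter, and Hru\v{s}\'ak and S\'aenz \cite{HS} showed that a $Q$-point is enough. Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz then found a consistent counterexample. The purpose of this note is to give a simpler proof of the resulting theorem.

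\begin{mthm}[{\cite[Theorem~1]{AMPS}}]\label{main}
If $\mathrm{ZFC}$ is consistent, then it neither proves nor refutes that some Banach space has an $L$-orthogonal sequence and no $L$-orthogonal element.
\end{mthm}

As in \cite{AMPS}, the link with set theory is a version of $Q$-points for measures. Throughout, a \emph{partition} is a partition of $\omega$ into nonempty finite sets, and a \emph{selector} for it is a subset of $\omega$ meeting each piece at most once. A \emph{measure} is a finitely additive probability on $\mathcal P(\omega)$ that vanishes on finite sets.

\begin{definition}\label{def:Q}
A measure $\mu$ is an \emph{almost strong $Q$-measure} if, for each $\eps>0$, every partition has a selector $S$ with $\mu(S)>1-\eps$.
\end{definition}

The strong $Q$-measures of \cite{AMPS} are those for which $\mu(S)=1$ can always be achieved. We deduce Theorem~\ref{main} from two results, both proved in ZFC.

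\begin{prop}\label{prop:sets}
The Continuum Hypothesis yields an almost strong $Q$-measure, and an almost strong $Q$-measure yields a rapid ultrafilter.
\end{prop}

\begin{theorem}\label{thm:equiv}
The following statements are equivalent:
\begin{enumerate}
\item There is an almost strong $Q$-measure.
\item Every Banach space with an $L$-orthogonal sequence has an $L$-orthogonal element.
\end{enumerate}
\end{theorem}

The main new ingredient is the space behind $(2)\Rightarrow(1)$. Let $\Pi$ be the set of all partitions, and let $E=\ell_1\oplus c_0(\Pi)$ with the norm
\begin{equation}\label{eq:norm}
\|(x,y)\|=\sup_{P\in\Pi}\Big(|y(P)|+\sum_{F\in P}\max_{n\in F}|x(n)|\Big).
\end{equation}
The idea of using partitions to obstruct $L$-orthogonality comes from \cite[\S7]{AMR}. The idea of putting a supremum norm on $\ell_1\oplus c_0(\Gamma)$, with one $c_0$-coordinate for each obstruction, comes from \cite[\S4.3]{AMPS}. There $\Gamma$ is the unit sphere of $\ell_1^{**}$, and an operator into a $C(K)$ space is built for each of its points. That step uses a Hahn decomposition on $\beta\omega$ and a dominated convergence theorem for ideals from \cite{AMR}, and the resulting spaces must then be amalgamated. With \eqref{eq:norm}, it suffices to compute the norm of a sum of three unit vectors.

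The new norm also shortens the set theory. The space in \cite{AMPS} is a counterexample only when there are no \emph{fit $Q$-measures}, for which finite unions of selectors need carry only about half of the mass. A new non-existence theorem is therefore proved there, once by analysing forcing iterations and once from the Filter Dichotomy. The norm \eqref{eq:norm} gives selectors carrying almost all of the mass. A union of these has measure one, so Miller's theorem on rapid ultrafilters \cite{Mil} applies as it stands.

The implication $(1)\Rightarrow(2)$ extends results of \cite{AMR}, \cite{HS} and \cite[\S4.1]{AMPS}. We keep the underlying idea of passing to a sparse subsequence, which goes back to Maurey \cite{Mau} (see \cite[\S3]{AMR}), but we need no theorem on analytic families of sets. Weakenings of strong $Q$-measures are also studied by Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska \cite{BMMS}, who show that the existence statements for several of them are equivalent. No priority is claimed for Definition~\ref{def:Q} or for the elementary Proposition~\ref{prop:sets}, whose first half is classical.

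In \S\ref{sec:prelim} we state the results used without proof. Proposition~\ref{prop:sets} is proved in \S\ref{sec:sets}, and Theorems~\ref{thm:equiv} and~\ref{main} in \S\ref{sec:banach}. We end with two questions in \S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Intervals are taken in $\omega=\{0,1,2,\dots\}$. A free ultrafilter $\mathcal U$ on $\omega$ is a \emph{$Q$-point} if it contains a selector for every partition. It is \emph{rapid}, or a \emph{semi-$Q$-point}, if for every strictly increasing $h\colon\omega\to\omega$ there is $A\in\mathcal U$ such that
\[
|A\cap[0,h(n)]|\le n\qquad(n\in\omega).
\]
In other words, the enumeration $a_0<a_1<\cdots$ of $A$ satisfies $a_n>h(n)$ for all $n$. Besides G\"odel's theorem that the Continuum Hypothesis (CH) is consistent with ZFC, we use one consistency result.

\begin{theorem}[Miller \cite{Mil}]\label{thm:miller}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}$ together with the statement that there is no rapid ultrafilter. This statement holds in Laver's model for the Borel conjecture.
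\end{theorem}

We also use the standard description of $\ell_\infty^*$ \cite[IV.5.1]{DS}. Each $\varphi\in\ell_\infty^*$ is integration against the finitely additive set function $A\mapsto\varphi(\chi_A)$. The variation of this set function, denoted $|\varphi|$, is nonnegative and finitely additive, and for $n\in\omega$ and $g\in\ell_\infty$ it satisfies
\begin{equation}\label{eq:var}
|\varphi|(\omega)=\|\varphi\|,\qquad
|\varphi|(\{n\})=|\varphi(\chi_{\{n\}})|,\qquad
\varphi(g)\le\int|g|\,d|\varphi|.
\end{equation}

\begin{notation}
For a measure $\mu$ and a sequence $(x_n)_{n\in\omega}$ in $B_X$, we write $\mlim x_n$ for the element of $B_{X^{**}}$ given by $f\mapsto\int f(x_n)\,d\mu(n)$.
\end{notation}

\section{On almost strong $Q$-measures}\label{sec:sets}

The two lemmas of this section make up Proposition~\ref{prop:sets}.

\subsection{Models with almost strong $Q$-measures}

We recall the usual construction of a $Q$-point.

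\begin{lemma}\label{lem:CH}
Under $\mathrm{CH}$ there is an almost strong $Q$-measure.
\end{lemma}

\begin{proof}
List the partitions as $(P_\alpha)_{\alpha<\omega_1}$. Recursively choose an infinite selector $S_\alpha$ for $P_\alpha$ such that $S_\alpha\setminus S_\beta$ is finite for all $\beta<\alpha$. This is possible because the earlier sets form a countable chain modulo finite sets, so some infinite set is almost contained in all of them, and every infinite set contains an infinite selector for $P_\alpha$. Take a free ultrafilter containing every $S_\alpha$. It is a $Q$-point, so its $\{0,1\}$-valued measure is as required.
\end{proof}

\subsection{Models without almost strong $Q$-measures}

By the next lemma, any model without rapid ultrafilters is of this kind.

\begin{lemma}\label{lem:rapid}
If there is an almost strong $Q$-measure $\mu$, then there is a rapid ultrafilter.
\end{lemma}

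\begin{proof}
The sets of measure one form a filter containing the cofinite sets. Extend it to an ultrafilter $\mathcal U$, and let $h\colon\omega\to\omega$ be strictly increasing. For each $j\ge1$, the intervals
\[
[0,h(2^j)]\qquad\text{and}\qquad I_{j,k}=\big(h(2^jk),\,h(2^j(k+1))\big]\quad(k\ge1)
\]
form a partition. Choose a selector $S_j$ for it with $\mu(S_j)>1-1/j$. Finite sets are null, so we may assume that $S_j$ misses $[0,h(2^j)]$. Since $I_{j,k}$ meets $[0,h(n)]$ only if $2^jk<n$, we have
\[
|S_j\cap[0,h(n)]|\le 2^{-j}n\qquad(n\in\omega).
\]
Hence $A=\bigcup_{j\ge1}S_j$ has at most $n$ points in $[0,h(n)]$. Moreover $\mu(A)\ge\sup_j\mu(S_j)=1$, so $A\in\mathcal U$.
\end{proof}

\section{$L$-orthogonal sequences with and without $L$-orthogonal elements}\label{sec:banach}

\subsection{Almost strong $Q$-measures and the bidual}

\begin{theorem}\label{thm:pos}
Let $\mu$ be an almost strong $Q$-measure and let $(x_n)_{n\in\omega}$ be an $L$-orthogonal sequence in a Banach space $X$. Then $u=\mlim x_n$ is $L$-orthogonal.
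\end{theorem}

\begin{proof}
Fix $x\in X$ and $0<\eps<1$, and put $c=1+\|x\|$. Clearly $\|x+u\|\le c$. For the reverse inequality we look for one functional that almost norms $x+x_n$ for most $n$. For finite $F\subseteq\omega$, let
\[
z_F=x+\sum_{i\in F}x_i,\qquad d(F)=\|x\|+|F|-\|z_F\|.
\]
Then $d(\emptyset)=0$, and $L$-orthogonality applied to $z_F$ gives $d(F\cup\{n\})\to d(F)$ as $n\to\infty$. So we can recursively choose $0=m_0<m_1<\cdots$ such that
\begin{equation}\label{eq:defect}
d(F\cup\{n\})\le d(F)+2^{-k-1}\eps
\quad\text{whenever } F\subseteq[0,m_k)\text{ and } n\ge m_{k+1}.
\end{equation}

The intervals $[m_k,m_{k+2})$ with $k$ even form a partition. So do those with $k$ odd, together with $[0,m_1)$. Take a selector of measure greater than $1-\eps/2$ for each partition, intersect the two, and remove $[0,m_1)$. The resulting set $A$ has $\mu(A)>1-\eps$ and meets every $[m_k,m_{k+2})$ at most once.

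Each $n\in A$ lies in $[m_{k+1},m_{k+2})$ for some $k\ge0$, and then all smaller elements of $A$ lie in $[0,m_k)$. Different elements of $A$ have different $k$. Adding points in increasing order and applying \eqref{eq:defect}, we obtain $d(F)\le\eps$ for every finite $F\subseteq A$.

Given such an $F$, choose $f\in B_{X^*}$ with $f(z_F)=\|z_F\|$. For every $n\in F$,
\[
f(x+x_n)\ge\|z_F\|-(|F|-1)=c-d(F)\ge c-\eps.
\]
By weak$^*$ compactness of $B_{X^*}$, a single $f\in B_{X^*}$ satisfies $f(x+x_n)\ge c-\eps$ for all $n\in A$. Since $f(x+x_n)\ge-c$ for the other $n$,
\[
\|x+u\|\ge\int f(x+x_n)\,d\mu(n)\ge(c-\eps)(1-\eps)-c\eps.
\]
Letting $\eps\to0$ gives $\|x+u\|\ge c$.
\end{proof}

\subsection{One space for all partitions}

Let $E=\ell_1\oplus c_0(\Pi)$ carry the norm \eqref{eq:norm}. The partition into singletons belongs to $\Pi$, so
\begin{equation}\label{eq:equiv}
\max\{\|x\|_1,\|y\|_\infty\}\le\|(x,y)\|\le\|x\|_1+\|y\|_\infty.
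\end{equation}
Thus $E$ is a Banach space, and $E^*$ is $\ell_\infty\oplus\ell_1(\Pi)$ with an equivalent norm. Let $e_n$ ($n\in\omega$) and $v_P$ ($P\in\Pi$) be the canonical unit vectors of the two summands of $E$. They all have norm one. If $n\ne m$ lie in the same piece of $P$, then for every choice of signs
\begin{equation}\label{eq:three}
\|v_P\pm e_n\pm e_m\|=2.
\end{equation}
Indeed, the term of \eqref{eq:norm} indexed by $P$ equals $1+1$, and every other term is at most $0+2$.

\begin{lemma}\label{lem:seq}
The sequence $(e_n)_{n\in\omega}$ is $L$-orthogonal in $E$.
\end{lemma}

\begin{proof}
By density, it suffices to consider $z=(x,y)$ with $x$ finitely supported. Fix $P\in\Pi$. For all large $n$, the piece of $P$ containing $n$ misses the support of $x$, so adding $e_n$ to $z$ raises the $P$-th term of \eqref{eq:norm} by exactly $1$. Taking the supremum over $P$ gives $\liminf_n\|z+e_n\|\ge\|z\|+1$. The triangle inequality gives the upper bound.
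\end{proof}

\begin{theorem}\label{thm:neg}
If $E$ has an $L$-orthogonal element, then there is an almost strong $Q$-measure.
\end{theorem}

\begin{proof}
Let $u\in E^{**}$ be $L$-orthogonal; in particular $\|u\|=1$. Define $\varphi\in\ell_\infty^*$ by $\varphi(g)=u(g,0)$, and let $\mu=|\varphi|$. By \eqref{eq:equiv} we have $\|(g,0)\|_{E^*}\le\|g\|_\infty$, so $\mu(\omega)=\|\varphi\|\le1$.

\begin{claim}\label{cl:one}
$\mu$ vanishes on finite sets, and $u(f)\le\int|f(e_n)|\,d\mu(n)$ for every $f\in E^*$.
\end{claim}

\begin{proof}[Proof of claim]
Let $w$ be one of the vectors $e_n$ or $v_P$, and let $w^*$ be its coordinate functional. The operator $Rz=z-w^*(z)w$ sets one coordinate to zero, so $\|R\|\le1$ by \eqref{eq:norm}. Therefore
\[
1+|u(w^*)|=\|u-u(w^*)w\|=\|R^{**}u\|\le1,
\]
that is, $u(w^*)=0$. Taking $w=e_n$ gives $\mu(\{n\})=0$. The functionals $v_P^*$ span a dense subspace of $\{0\}\oplus\ell_1(\Pi)$, so $u$ vanishes on this summand. Hence $u(f)=\varphi\big((f(e_n))_n\big)$, and \eqref{eq:var} gives the inequality.
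\end{proof}

\begin{claim}\label{cl:two}
For $P\in\Pi$ and $0<\eps<1/3$, there is a selector $S$ for $P$ with $\mu(S)>1-3\eps$.
\end{claim}

\begin{proof}[Proof of claim]
Since $\|u+v_P\|=2$ and $\|u\|=\|v_P\|=1$, there is $f\in B_{E^*}$ with $u(f)>1-\eps$ and $f(v_P)>1-\eps>2/3$. Put
\[
S=\{n\in\omega:|f(e_n)|>2/3\}.
\]
If distinct $n,m\in S$ lay in the same piece of $P$, then \eqref{eq:three} would give
\[
2\ge f(v_P)+|f(e_n)|+|f(e_m)|>2.
\]
So $S$ is a selector for $P$. By Claim~\ref{cl:one} and $\mu(\omega)\le1$,
\[
1-\eps<u(f)\le\mu(S)+\tfrac23\mu(\omega\setminus S)\le\tfrac23+\tfrac13\mu(S),
\]
whence $\mu(S)>1-3\eps$.
\end{proof}

Claim~\ref{cl:two} also shows that $\mu(\omega)=1$. Thus $\mu$ is an almost strong $Q$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:pos} gives $(1)\Rightarrow(2)$. If (2) holds, then $E$ has an $L$-orthogonal element by Lemma~\ref{lem:seq}, and Theorem~\ref{thm:neg} gives (1).
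\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under CH, every Banach space with an $L$-orthogonal sequence has an $L$-orthogonal element, by Lemma~\ref{lem:CH} and Theorem~\ref{thm:pos}. If there is no rapid ultrafilter, then $E$ has no $L$-orthogonal element, by Theorem~\ref{thm:neg} and Lemma~\ref{lem:rapid}, although it has an $L$-orthogonal sequence by Lemma~\ref{lem:seq}. Each of the two hypotheses is consistent relative to ZFC, the first by G\"odel's theorem and the second by Theorem~\ref{thm:miller}.
\end{proof}

\begin{remark}
Let $\mu$ be a measure such that $u=\mlim e_n\in E^{**}$ is $L$-orthogonal. Then the measure built in the proof of Theorem~\ref{thm:neg} is $\mu$ itself. Together with Theorem~\ref{thm:pos}, this shows that the $\mu$-limit of every $L$-orthogonal sequence is $L$-orthogonal if and only if $\mu$ is an almost strong $Q$-measure. This answers \cite[Question~4]{AMPS} for probability measures.
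\end{remark}

\begin{remark}
The forcing models used in \cite{AMPS} satisfy $\mathfrak c=\aleph_2$. Judah and Shelah \cite[Theorem~2]{JS} proved it consistent that there are no rapid filters while the continuum is arbitrarily large. The space $E$ is a counterexample in those models as well.
\end{remark}

\section{Open questions}\label{sec:questions}

The statements in Theorem~\ref{thm:equiv} follow from the existence of a $Q$-point, and they imply the existence of a rapid ultrafilter. The arguments above do not show whether either implication reverses. The first question below is a variant of \cite[Question~1]{AMPS}.

\begin{question}
If $E$ has an $L$-orthogonal element, must there be a $Q$-point?
\end{question}

\begin{question}
If there is a rapid ultrafilter, must $E$ have an $L$-orthogonal element?
\end{question}

\end{document}
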